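\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\lc}{LC}
\DeclareMathOperator{\qc}{QC}
\DeclareMathOperator{\cbv}{CBV}

\begin{document}

\title{Surface area measures and the first variation without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotem's formula expresses the first variation of the integral of a log-concave function $f$, in the direction of a log-concave function $g$, through two surface area measures of $f$. We show that the formula remains true for quasi-concave $f$ and for every function $g$ that is dominated by a Gaussian. In dimension $n\ge2$ the Gaussian rate is optimal. For log-concave $g$ with homothetic level sets we determine exactly when the formula holds for all quasi-concave $f$, and exactly when it holds for all continuous $f$ of bounded variation.
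\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\RR^n$ be a convex body, that is, a compact convex set with interior points. Its surface area measure $S_K$ is the image of $\HH^{n-1}|_{\partial K}$ under the Gauss map $n_K$. This measure describes how the volume of $K$ grows under Minkowski addition: if $P$ is a compact convex set with support function $h_P(\theta)=\sup_{y\in P}\langle y,\theta\rangle$, then
\begin{equation}\label{eq:bodies}
\lim_{t\to0^+}\frac{|K+tP|-|K|}{t}=\int_{\Sph}h_P\dd S_K
\end{equation}
(see \cite{Sch}). Convexity is not essential here, and \eqref{eq:bodies} is known for large classes of sets of finite perimeter (see \cite{CLL}). In this paper we ask how much convexity is needed in the functional version of \eqref{eq:bodies}.

Throughout, $f,g:\RR^n\to[0,\infty)$ are not identically zero, and $f=e^{-\phi}$. The role of $K+tP$ is played by the sup-convolution
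\[
f_t(x)=\bigl(f\star(t\cdot g)\bigr)(x)=\sup_{y\in\RR^n}f(x-ty)\,g(y)^t,
\]
and the first variation is
\[
\delta(f,g)=\lim_{t\to0^+}\frac{\int f_t-\int f}{t},
\]
provided the limit exists in $(-\infty,\infty]$. We write $K_g=\{g>0\}$, and we define the support function of $g$ as the Legendre transform $h_g=(-\log g)^*$, so that $h_g(\xi)=\sup_{y\in K_g}(\langle\xi,y\rangle+\log g(y))$.

\begin{defn}
Let $f$ be integrable and of bounded variation. Decompose its derivative as $Df=\nabla f\dd x+D^sf$, where $D^sf$ is singular, and put $n_f=-\mathrm{d}Df/\mathrm{d}|Df|$ and $\nabla\phi=-\nabla f/f$. The surface area measures of $f$ are the push-forwards
\[
\mu_f=(\nabla\phi)_\sharp(f\dd x)\ \text{ on }\RR^n,\qquad \nu_f=(n_f)_\sharp|D^sf|\ \text{ on }\Sph .
\]
\end{defn}

The formula we study is
\begin{equation}\label{eq:main}
\delta(f,g)=\int_{\RR^n}h_g\dd\mu_f+\int_{\Sph}h_{K_g}\dd\nu_f .
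\end{equation}
We denote its right hand side by $S(f,g)$. It is well defined in $(-\infty,\infty]$, because both integrands have affine minorants. The assertion that \eqref{eq:main} holds includes the existence of $\delta(f,g)$.

Let $\lc_n$ be the class of upper semi-continuous log-concave functions. For $f\in\lc_n$ with $0<\int f<\infty$ one has $D^sf=-fn_{K_f}\HH^{n-1}|_{\partial K_f}$, so our measures agree with those of \cite{Rot2}. The main theorem of that paper is the following.

\begin{thm}[Rotem]\label{thm:rotem}
Formula \eqref{eq:main} holds for all $f,g\in\lc_n$ with $0<\int f<\infty$.
\end{thm}

This was preceded by work of Colesanti and Fragal\`a \cite{CF} under smoothness assumptions, and by \cite{CK} and \cite{Rot1} in the case $\nu_f=0$. Since then the theorem has been extended to other functionals \cite{HLXZ,Uli,BHL} and to two-sided perturbations \cite{Uli,FR}. There are also variational formulas for $L_p$ sums (see \cite{SZ}) and for the addition adapted to $\alpha$-concave functions \cite{LNY}. In all of these works the object being perturbed is a convex function. For quasi-concave $f$, Bobkov, Colesanti and Fragal\`a \cite{BCF} and Milman and Rotem \cite{MR} proved Steiner formulas which cover the case where $g$ is the indicator of a convex body. In that case each level set of $f$ moves independently of the others. For general $g$ the level sets interact, $f_t$ need not be quasi-concave, and the Pr\'ekopa--Leindler inequality, which controls the tails of $g$ in \cite{Rot2}, no longer makes $\log\int f_t$ concave in $t$.

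We work with the following two classes.

\begin{defn}
We write $f\in\qc_n$ if $f$ is upper semi-continuous, all the sets $\{f\ge a\}$ are convex, $0<\int f<\infty$ and $\sup f=\operatorname{ess\,sup}f$. We write $f\in\cbv_n$ if $f$ is continuous, integrable and of bounded variation.
\end{defn}

Every $f$ in Theorem \ref{thm:rotem} belongs to $\qc_n$. The condition on the supremum excludes functions such as $\oo_{[-1,1]}+\oo_{\{0\}}$, where a null set affects the left hand side of \eqref{eq:main}. A function in $\qc_n$ may jump inside its support, and its derivative may have a Cantor part. Our first theorem reads:

\begin{thm}\label{thm:main}
Let $f\in\qc_n$, and let $g$ be any function such that $g(y)\le Ae^{-c|y|^2}$ for some $A,c>0$. Then \eqref{eq:main} holds. If $f$ is log-concave, or if $n=1$, then \eqref{eq:main} holds with no assumption on $g$.
\end{thm}

No concavity, symmetry or even measurability is required of $g$. For $n\ge2$ the theorem is sharp in two ways. The exponent $c|y|^2$ cannot be replaced by any convex function of $|y|$ that fails to grow quadratically (Corollary \ref{cor:gauss}), and in the last sentence log-concavity cannot be weakened to $\alpha$-concavity for any $\alpha<0$ (Proposition \ref{prop:alpha}).

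Many functions $g$ with heavier tails nevertheless satisfy \eqref{eq:main} for all $f\in\qc_n$. To identify them we need two conditions.

\begin{defn}
Let $k\ge2$ be an integer.
\begin{enumerate}
\item $g$ satisfies $(G_k)$ if $h_g(\xi)\le C(1+|\xi|^k)$ for some $C$ and all $\xi$.
\item $g$ satisfies $(M_k)$ if there are $q>k$, $C>0$ and a convex function $\Theta:\RR^n\to[1,\infty]$, tending to $\infty$ at infinity, such that $C^{-1}\Theta^q\le1+|h_g|\le C\Theta^q$.
\end{enumerate}
We call $g$ \emph{radial} if $g\in\lc_n$, $0<\int g<\infty$, and $g(y)$ depends only on the gauge $\|y\|_L$ of some convex body $L$ with the origin in its interior. The body $L$ need not be symmetric.
\end{defn}

Condition $(G_2)$ is equivalent to the Gaussian bound in Theorem \ref{thm:main}. For radial $g$ we have a complete answer:

\begin{thm}\label{thm:radial}
Let $n\ge2$ and let $g$ be radial.
\begin{enumerate}
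\item Formula \eqref{eq:main} holds for every $f\in\qc_n$ if and only if, for each $k=2,\dots,n$, the function $g$ satisfies $(G_k)$ or $(M_k)$.
\item Formula \eqref{eq:main} holds for every $f\in\cbv_n$ if and only if $g$ satisfies $(M_n)$.
\end{enumerate}
\end{thm}

For example, take $g=e^{-\|y\|_L^p}$ with $1\le p<\infty$. Then \eqref{eq:main} holds on $\qc_n$ for every $p$, and it holds on $\cbv_n$ exactly when $p<\frac n{n-1}$. In particular $\delta(f,e^{-|y|^2/2})$ is half the Fisher information of $f$ for all $f\in\qc_n$, but not for all $f\in\cbv_n$. If $g$ is radial and $h_g$ grows like $|\xi|^q\log^b|\xi|$ with $q>1$, then \eqref{eq:main} fails for some $f\in\qc_n$ exactly when $q\in\{2,\dots,n\}$ and $b>0$.

Part (2) is closest to the work of Luiro \cite{Lui}, who obtained essentially optimal results on the convergence in Sobolev spaces of infimal convolutions of continuous functions. For powers the threshold in (2) is that of Morrey's inequality, and the point of (2) is the exact condition for a general profile.

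The lower bound in \eqref{eq:main} always holds, as we show in Section \ref{sec:lower}. In Section \ref{sec:mixed} we prove an upper bound with an explicit remainder, and in Section \ref{sec:complete} we estimate this remainder and deduce Theorem \ref{thm:main}. Section \ref{sec:heavy} proves the sufficiency in Theorem \ref{thm:radial}, in a form that also applies to non-radial $g$. Section \ref{sec:counter} proves the necessity.

We first check that both sides of \eqref{eq:main} make sense. From now on $B$ is the closed Euclidean unit ball.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item If $f\in\qc_n$ then $f$ attains its maximum, $F_a=\{f\ge a\}$ is a convex body for $0<a<\max f$, and $\int_0^{\max f}|F_a+B|\dd a<\infty$. In particular $f$ has bounded variation.
\item Let $f\in\qc_n\cup\cbv_n$, and choose $y_1,y_2,\ldots\in K_g$ such that the points $(y_i,g(y_i))$ are dense in the graph of $g|_{K_g}$. Then for every $t>0$ we have $f_t(x)=\sup_if(x-ty_i)g(y_i)^t$ for almost every $x$. In particular $f_t$ is Lebesgue measurable.
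\end{enumerate}
\end{prop}

\begin{proof}
(1) For $0<a<\sup f$ the closed convex set $F_a$ has finite positive volume, so it is a convex body. By semi-continuity the maximum is attained. If $F_{a_0}$ contains a ball of radius $r$, then $|F_a+B|\le(1+1/r)^n|F_a|$ for $a\le a_0$, so the integral is finite. Since $\HH^{n-1}(\partial F_a)\le|F_a+B|$, the coarea formula shows that $f$ has bounded variation.

(2) This is clear for continuous $f$. Let $f\in\qc_n$ and $a>0$. The set $\{f_t>a\}$ is the union over $y\in K_g$ of the convex sets $\{f>ag(y)^{-t}\}+ty$, each of which is empty or has interior points. The union $O$ of their interiors therefore has positive lower density at every point of $\{f_t>a\}$, and by Lebesgue's density theorem $\{f_t>a\}\setminus O$ is null. By convexity, an interior point of $\{f>b\}$ is an interior point of $\{f>b'\}$ for some $b'>b$. Hence every $x\in O$ satisfies $f(x-ty_i)g(y_i)^t>a$ for some $i$. Now let $a$ run over the positive rationals.
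\end{proof}

\section{The lower bound}\label{sec:lower}

Our reference for functions of bounded variation is \cite{AFP}. Since $\nabla f=0$ almost everywhere on $\{f=0\}$ and $Df(\RR^n)=0$, the measure $\mu_f+\nu_f$ is centered. Replacing $g$ by $Ag(\cdot+y_0)$ therefore adds $\log A\int f$ to $S(f,g)$. It also multiplies $\int f_t$ by $A^t$, which adds the same amount to the upper and lower limits of the difference quotient. So we may assume that $g(0)=1$. Then $f_t\ge f$, and
\[
\sigma=h_g(\nabla\phi)f\dd x+h_{K_g}(n_f)\,|D^sf|
\]
is a positive measure of mass $S(f,g)$. For every $y\in K_g$ it dominates the finite signed measure
\[
\sigma_y=-\langle y,Df\rangle+\log g(y)\,f\dd x=\bigl(\langle y,\nabla\phi\rangle+\log g(y)\bigr)f\dd x+\langle y,n_f\rangle\,|D^sf| .
\]
For every bounded Borel function $\zeta$ we have
\begin{equation}\label{eq:translate}
\int\zeta(x)\bigl(g(y)^tf(x-ty)-f(x)\bigr)\dd x=\int_0^tg(y)^\tau\int\zeta(x+\tau y)\dd\sigma_y(x)\dd\tau .
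\end{equation}
Indeed, for $\zeta\in C^1_c$ this follows by differentiating $g(y)^\tau\int\zeta(x+\tau y)f(x)\dd x$ in $\tau$, and both sides are integrals of $\zeta$ against finite signed measures.

\begin{prop}\label{prop:lower}
For every $f\in\qc_n\cup\cbv_n$ and every $g$,
\[
\liminf_{t\to0^+}\frac{\int f_t-\int f}{t}\ge S(f,g).
\]
\end{prop}

\begin{proof}
Choose $y_1=0,y_2,\dots$ as in Proposition \ref{prop:basic}. If $\zeta_1,\dots,\zeta_m\ge0$ are continuous and $\sum\zeta_i\le1$, then
\[
f_t-f\ge\sum_i\zeta_i\,\bigl(g(y_i)^tf(\cdot-ty_i)-f\bigr).
\]
By \eqref{eq:translate} the lower limit is at least $\sum_i\int\zeta_i\dd\sigma_{y_i}$. By regularity of the measures, the $\zeta_i$ may be replaced by indicators of disjoint Borel sets. The best choice of these sets gives the lower bound
\[
\int\max_{i\le m}\bigl(\langle y_i,\xi\rangle+\log g(y_i)\bigr)\dd\mu_f(\xi)+\int\max_{i\le m}\langle y_i,\theta\rangle\dd\nu_f(\theta),
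\]
which increases to $S(f,g)$ as $m\to\infty$.
\end{proof}

It remains to decide when the upper limit is at most $S(f,g)$, and for this we may assume that $S(f,g)<\infty$. Then $g$ is bounded, because $\log g(y)\int f=\sigma_y(\RR^n)\le S(f,g)$. Its log-concave envelope $\hat g=\exp(-h_g^*)\in\lc_n$ satisfies $\hat g\ge g$ and $h_{\hat g}=h_g$, and vanishes outside the closed convex hull of $K_g$. Hence $S(f,\hat g)=S(f,g)$, and it is enough to prove the upper bound for $\hat g$. Together with Theorem \ref{thm:rotem}, this already proves Theorem \ref{thm:main} for log-concave $f$.

If $h_g$ is finite or $g$ is radial, then $\hat g$ attains its maximum. In these cases we may thus assume that $g$ is \emph{normalized}, meaning that
\[
g=e^{-\psi}\in\lc_n,\qquad\psi\ge\psi(0)=0 .
\]
Normalizing changes $h_g$ by an affine function. This preserves $(G_k)$, and it preserves $(M_k)$ because that condition forces $1+|h_g(\xi)|\ge c|\xi|^q$. For normalized $g$ we write $\psi_t(v)=t\psi(v/t)$, so that
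\[
-\log f_t(x)=\inf_v\bigl(\phi(x-v)+\psi_t(v)\bigr).
\]

\section{Mixed subdivisions}\label{sec:mixed}

We will approximate $\psi_t$ from above by polyhedral functions. Call $\Psi:\RR^n\to[0,\infty]$ \emph{admissible} if it vanishes exactly at the origin and is the convex envelope of a function that is finite at only finitely many points. Its domain $P$ is a polytope. The projections of the relative interiors of the bounded faces of the epigraph of $\Psi$ form a partition of $P$, and we call them \emph{cells}. On a cell $\Gamma$ the function $\Psi$ is affine, and the one-sided derivative $\Psi'(v;d)\in(-\infty,\infty]$ does not depend on $v\in\Gamma$. We denote it by $\Psi'_\Gamma(d)$.

For a non-empty compact convex set $K$ define
\[
\beta_K(x)=\min_{z\in K}\Psi(x-z).
\]
Given $x\in K+P$, consider all decompositions $x=z+v$ with $z\in K$ and $v\in P$, and \emph{select} the one for which $(\Psi(v),v)\in\RR^{n+1}$ is smallest in the lexicographic order $\prec$. Thus $\beta_K(x)=\Psi(v)$. The \emph{type} of $x$ is the dimension of the cell containing $v$, and for $\tau>0$ we set
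\[
T_\tau x=z+\tau v .
\]
This is a variant of the mixed subdivision of a sum of polytopes (see \cite{Bet}), and the next lemma is an elementary form of the relative local Steiner formula (compare \cite{HL}).

We need the same construction for half-spaces. For $\theta\in\Sph$ and $0\le\rho\le h_P(\theta)$, let $v_\theta(\rho)$ minimize $(\Psi(v),v)$ over $\{v\in P:\langle v,\theta\rangle\ge\rho\}$. As $\Psi$ is strictly increasing along rays in $P$ from the origin, $\langle v_\theta(\rho),\theta\rangle=\rho$. The function $m_\theta(\rho)=\Psi(v_\theta(\rho))$ is convex and increasing, and $m_\theta(0)=0$.

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item $T_\tau$ is a bijection from $K+P$ onto $K+\tau P$. If $E$ is a Borel set of points of type $j$, then $|T_\tau E|=\tau^j|E|$.
\item Assume $K$ is a convex body. Then almost every point of type $0$ lies in $K$, and for every Borel function $\zeta\ge0$,
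\begin{equation}\label{eq:typeone}
\int_{\{\text{type }1\}}\zeta\dd x=\int_{\partial K}\int_0^{h_P(n_K(z))}\zeta\bigl(z+v_{n_K(z)}(\rho)\bigr)\dd\rho\dd\HH^{n-1}(z).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v\in\Gamma$. We have $\Psi(v+\epsilon d)\ge\Psi(v)+\epsilon\Psi'_\Gamma(d)$ for all $\epsilon>0$, with equality for small $\epsilon$. Since $K$ is convex, it follows that the decomposition $z+v$ is selected if and only if $z$ belongs to
\[
A_\Gamma=\bigl\{z\in K:\ \text{there is no }d\in z-K\text{ with }(\Psi'_\Gamma(d),d)\prec0\bigr\}.
\]
This set does not change when $\Psi$ and $\Gamma$ are replaced by $\Psi(\cdot/\tau)$ and $\tau\Gamma$. So $(z,v)\mapsto z+\tau v$ is a bijection from $\bigcup_\Gamma A_\Gamma\times\Gamma$ onto $K+\tau P$, for every $\tau>0$. The set $K\setminus A_\Gamma$ is $\sigma$-compact, so all our sets and maps are Borel.

If $d\ne0$ is parallel to $\Gamma$ then $\Psi'_\Gamma(-d)=-\Psi'_\Gamma(d)$, and one of $\pm(\Psi'_\Gamma(d),d)$ is lexicographically negative. Hence no two points of $A_\Gamma$ differ by such a $d$. Foliate $\RR^n$ by the translates of the affine hull of $\Gamma$. Each leaf meets $A_\Gamma+\Gamma$ in at most one translate of $\Gamma$, and up to a translation that is the same for all leaves, $T_\tau$ acts there as a homothety of the leaf with ratio $\tau$. Fubini's theorem gives the volume formula.

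(2) If $\Gamma\ne\{0\}$ and $v\in\Gamma$, then $\Psi'_\Gamma(-v)<0$, so $A_\Gamma\subseteq\partial K$. This proves the claim about type $0$. If $\Gamma$ is a segment with unit direction $e$, the area formula gives
\[
\int_{A_\Gamma+\Gamma}\zeta\dd x=\int_{A_\Gamma}\int_\Gamma\zeta(z+v)\,|\langle e,n_K(z)\rangle|\dd\HH^1(v)\dd\HH^{n-1}(z).
\]
Let $z\in\partial K$ and $\theta=n_K(z)$. Every decomposition $z'+v'$ of $z+v_\theta(\rho)$ has $\langle v',\theta\rangle\ge\rho$, so $z+v_\theta(\rho)$ is the selected one. The cell of $v_\theta(\rho)$ has dimension at most one, since otherwise we could decrease $(\Psi(v),v)$ by moving inside it orthogonally to $\theta$. For all but finitely many $\rho$ this cell is a segment not orthogonal to $\theta$, and along it $\mathrm{d}\rho=|\langle e,\theta\rangle|\dd\HH^1$. Summing over the segments, we obtain the inequality $\ge$ in \eqref{eq:typeone}.

Finally, (1) gives $|K+\tau P|=\sum_j\tau^j|\{\text{type }j\}|$. By \eqref{eq:bodies} the two sides of \eqref{eq:typeone} are therefore equal and finite for $\zeta\equiv1$. So they are equal for every $\zeta$.
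\end{proof}

Now fix $f\in\qc_n$, scaled so that $\max f=1$. For $s>0$ write
\[
K_s=\{\phi\le s\},\qquad\beta_s=\beta_{K_s},\qquad u_s=s+\beta_s,
\]
so that $f\star e^{-\Psi}=\sup_{s>0}e^{-u_s}$. Given $k\ge1$, let $Y_s$ be the set of points $x$ with $u_s(x)<\phi(x)$ whose type with respect to $K_s$ is larger than $k$. The argument above shows that this condition is Borel in $(s,x)$. Our remainder term is
\[
R_k(\Psi)=\int_0^\infty\int_{Y_s}e^{-u_s(x)}\dd x\dd s .
\]

We will use the theorem of Crouzeix \cite{Cro} that a real-valued quasi-concave function on $\RR^n$ is differentiable almost everywhere. By \cite[Theorem 3.83]{AFP} its gradient agrees almost everywhere with the density of $Df$.

\begin{prop}\label{prop:steiner}
For every admissible $\Psi$,
\[
\int f\star e^{-\Psi}-\int f\le S(f,e^{-\Psi})+R_1(\Psi).
\]
\end{prop}

\begin{proof}
Fix $x$ and let $w(s)=(e^{-u_s(x)}-f(x))_+$. Since $\beta_s(x)$ is non-increasing in $s$, the function $w(s)+s$ is non-decreasing. Also $w(s)\to0$ as $s\to\infty$. Therefore $\sup w\le\int_0^\infty(-w')_+\dd s$. Put $J_s(x)=(1+\partial_s\beta_s(x))_+$ where this derivative exists, and $J_s(x)=0$ elsewhere. Then $0\le J_s\le1$, and integration in $x$ yields
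\begin{equation}\label{eq:sweep}
\int f\star e^{-\Psi}-\int f\le\int_0^\infty\int_{\{u_s<\phi\}}e^{-u_s}J_s\dd x\dd s .
\end{equation}
The set $\{u_s<\phi\}$ is disjoint from $K_s$, so points of type $0$ contribute nothing. Points of type at least $2$ contribute at most $R_1(\Psi)$. By \eqref{eq:typeone}, points of type $1$ contribute at most
\begin{equation}\label{eq:firstorder}
\int_0^\infty e^{-s}\int_{\partial K_s}I_s(z)\dd\HH^{n-1}(z)\dd s,\qquad I_s(z)=\int_0^{h_P(\theta)}J_s(z+v_\theta(\rho))\dd\rho,
\end{equation}
where $\theta=n_{K_s}(z)$. We always have $I_s(z)\le h_P(\theta)$.

Suppose that $\phi$ is differentiable at $z$ and $a=|\nabla\phi(z)|>0$. Then $\phi(z)=s$ and $\nabla\phi(z)=a\theta$. Let $x=z+v_\theta(\rho)$, take $0<\rho'<\rho$ and put $d=v_\theta(\rho)-v_\theta(\rho')$. The point $z+\epsilon d$ lies at the level $s_\epsilon=s+\epsilon a(\rho-\rho')+o(\epsilon)$, and by convexity
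\[
\beta_{s_\epsilon}(x)\le\Psi(v_\theta(\rho)-\epsilon d)\le\beta_s(x)-\epsilon\bigl(m_\theta(\rho)-m_\theta(\rho')\bigr).
\]
Letting $\epsilon\to0^+$ and then $\rho'\to\rho$, we get $J_s(x)\le(1-m'_\theta(\rho)/a)_+$ for almost every $\rho$. Since $m_\theta$ is convex,
\[
I_s(z)\le\sup_\rho\Bigl(\rho-\frac{m_\theta(\rho)}a\Bigr)\le\frac{\Psi^*(\nabla\phi(z))}{|\nabla\phi(z)|}.
\]

Choose a Borel set $\Omega$ on which $\phi$ is differentiable with non-zero gradient, and such that $|Df|$ equals $|\nabla\phi|f\dd x$ on $\Omega$ and $|D^sf|$ off $\Omega$. By the coarea formula \cite[Theorem 3.40]{AFP} we have $|Df|=\int_0^\infty e^{-s}\HH^{n-1}|_{\partial K_s}\dd s$, and $n_f=n_{K_s}$ almost everywhere on almost every $\partial K_s$. Using the second bound for $I_s$ on $\Omega$ and the first one off $\Omega$, we see that \eqref{eq:firstorder} is at most $\int\Psi^*\dd\mu_f+\int h_P\dd\nu_f=S(f,e^{-\Psi})$.
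\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:complete}

Let $g$ be normalized, and let $\cA_t$ be the family of admissible functions $\Psi\ge\psi_t$. For $f\in\qc_n\cup\cbv_n$ we have
\begin{equation}\label{eq:approx}
\int f_t=\sup_{\Psi\in\cA_t}\int f\star e^{-\Psi}.
\end{equation}
To see this, take $y_i$ as in Proposition \ref{prop:basic}, and let $\Psi_m$ be the convex envelope of the function that equals $0$ at the origin and $t\psi(y_i)+\frac1m$ at the non-zero points among $ty_1,\dots,ty_m$. Then $\Psi_m\in\cA_t$ and $f\star e^{-\Psi_m}\nearrow f_t$ almost everywhere.

Under $(G_{k+1})$ a scaling argument gives $R_k=O(t)$ on $\cA_t$. We need $o(t)$, and this will come from the fact that different level sets of $f$ can touch only on a small set when $S(f,g)<\infty$.

\begin{prop}\label{prop:remainder}
Let $1\le k<n$ and $f\in\qc_n$ with $\max f=1$. Assume that $g$ is normalized and satisfies $(G_{k+1})$, and that $S(f,g)<\infty$. Then $\sup_{\Psi\in\cA_t}R_k(\Psi)=o(t)$ as $t\to0^+$.
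\end{prop}

\begin{proof}
Let $t\le1$ tend to $0$ along an arbitrary sequence, and choose some $\Psi\in\cA_t$ for each $t$.

\emph{Step 1: Reduction to two level sets.} Suppose $\psi_t(v)\le b$ and $t\le b$. Applying $\langle\xi,v\rangle\le\psi_t(v)+th_g(\xi)$ with $|\xi|=(b/t)^{1/(k+1)}$ gives $|v|\le C_1\rho$, where $\rho=(tb^k)^{1/(k+1)}$. So $T_{1/\rho}$ maps $\{\beta_s\le b\}$ into $K_s+C_1B$, and by Lemma \ref{lem:cells}
\begin{equation}\label{eq:scaling}
\bigl|\{\text{type }j,\ \beta_s\le b\}\bigr|\le(tb^k)^{j/(k+1)}\,|K_s+C_1B|\qquad(t\le b).
\end{equation}
We have
\[
R_k(\Psi)=\int_0^\infty\int_0^\infty e^{-s-b}\,|Y_s\cap\{\beta_s\le b\}|\dd b\dd s .
\]
By \eqref{eq:scaling} with $b+1$ in place of $b$, the volume here is at most $nt(1+b)^n|K_s+C_1B|$. By Proposition \ref{prop:basic} and dominated convergence, it is enough to show that this volume is $o(t)$ for fixed $s,b>0$.

Fix $0<\epsilon<b$, and write $K=K_s$ and $K'=K_{s+\epsilon}$. By \eqref{eq:scaling}, types larger than $k+1$ contribute $o(t)$, and points of type $k+1$ with $\beta_s\le\epsilon$ contribute at most $t\epsilon^k|K+C_1B|$ for small $t$. The remaining points belong to
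\[
E=\{x\notin K':\ \beta_s(x)\le b,\ x\text{ has type }k+1\}.
\]
Since $\epsilon$ is arbitrary, it suffices to prove that $|E|=o(t)$.

Put $r=t^{1/(k+1)}$. For small $t$ the compact convex sets $\Lambda_t=r^{-1}\{\psi_t\le b\}$ lie in a fixed ball $C_2B$. Passing to a subsequence, we may assume that $\Lambda_t\to\Lambda$. Fix $\gamma>0$ and consider the compact set
\[
D=\bigl\{z\in K:\ \langle z,\theta\rangle=h_{K'}(\theta)\text{ for some }\theta\in\Sph\text{ with }h_\Lambda(\theta)\ge\gamma\bigr\}.
\]

\emph{Step 2: The set $D$ is small.} The constants in this step do not depend on $t$ or $z$. Let $t$ be so small that $h_{\Lambda_t}\ge h_\Lambda-\gamma/2$ on $\Sph$. Given $z\in D$ and a corresponding $\theta$, choose $w\in\Lambda_t$ with $\langle w,\theta\rangle\ge\gamma/2$, and put $v=\frac{\epsilon r}{2b}w$. Then $\psi_t(v)\le\epsilon/2$ and $\langle v,\theta\rangle\ge2cr$, where $c=\frac{\epsilon\gamma}{8b}$. The set $V=K\cap(z+crB)$ has volume at least $c'r^n$ because $K$ is a convex body, and $V+v$ is disjoint from $K'$. So for $y=v/t$ and $x\in V+v$,
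\[
g(y)^tf(x-ty)-f(x)\ge e^{-s}(e^{-\epsilon/2}-e^{-\epsilon}).
\]
Now \eqref{eq:translate} with $\zeta=\oo_{V+v}$ shows that $\sigma(z+C_3rB)\ge c''r^{n-k-1}$.

A maximal disjoint family of balls $z+C_3rB$ with $z\in D$ thus has at most $Cr^{k+1-n}\sigma(D+C_3rB)$ members, and the doubled balls cover $D$. Since $\sigma$ is finite and $k\ge1$, it follows that $\HH^{n-1}(D)=0$. Hence $|Df|(D)=0$ by \cite[Lemma 3.76]{AFP}, and so $\sigma(D)=0$. As $D$ is compact, $\sigma(D+C_3rB)\to0$, and the number of balls is in fact $o(r^{k+1-n})$. Taking for $\tau$ a sufficiently small value of $r$, we may therefore fix $\tau>0$ such that
\begin{equation}\label{eq:tube}
|D+(1+C_2)\tau B|\le\gamma\tau^{k+1}.
\end{equation}

\emph{Step 3: The volume of $E$.} Let $x=z+v$ be the selected decomposition of $x\in E$, and note that $v/r\in\Lambda_t$. Let $E'$ be the part of $E$ where $z\in D+\tau B$, and let $E''=E\setminus E'$. The map $T_{\tau/r}$ sends $E'$ into the set in \eqref{eq:tube}, so $|E'|\le\gamma t$ by Lemma \ref{lem:cells}.

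For $x\in E''$ choose $\theta\in\Sph$ with $\langle x,\theta\rangle>h_{K'}(\theta)$. If $t$ is small, then $h_{\Lambda_t}(\theta)\le\gamma$ for all such $x$ and $\theta$. Indeed, otherwise the corresponding points $z$ would accumulate at a point of $D$, since $|v|\le C_2r\to0$. Now $\langle z,\theta\rangle\le h_{K'}(\theta)$ implies $\langle v,\theta\rangle>0$, and so
\[
\langle T_{1/r}x,\theta\rangle\ge\langle x,\theta\rangle>h_K(\theta)\ge h_{K+\Lambda_t}(\theta)-\gamma .
\]
Thus $T_{1/r}x$ is a point of the convex body $K+\Lambda_t$ within distance $\gamma$ of its boundary. By the monotonicity of surface area, such points fill a volume of at most $\gamma\HH^{n-1}(\partial(K+C_2B))$. Using Lemma \ref{lem:cells} once more,
\[
\limsup\frac{|E|}t\le\gamma\bigl(1+\HH^{n-1}(\partial(K+C_2B))\bigr),
\]
and we let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:lower} we only need the upper bound, we may assume that $S(f,g)<\infty$ and $g\in\lc_n$, and the case of log-concave $f$ is settled. We may also assume that $\max f=1$. If $g$ is normalized and $\Psi\in\cA_t$, then $S(f,e^{-\Psi})\le tS(f,g)$. So \eqref{eq:approx} and Proposition \ref{prop:steiner} give
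\begin{equation}\label{eq:upper}
\int f_t-\int f\le tS(f,g)+\sup_{\Psi\in\cA_t}R_1(\Psi).
\end{equation}
If $n\ge2$ and $g$ satisfies $(G_2)$, we may normalize $g$, and the last term is $o(t)$ by Proposition \ref{prop:remainder}.

If $n=1$ the last term vanishes. Apply \eqref{eq:upper} to the normalization of $g\oo_{[-m,m]}$ and let $m\to\infty$. With $A=\sup g$ we obtain
\[
\int f_t\le A^t\Bigl(\int f+tS(f,g)-t\log A\int f\Bigr),
\]
which gives the upper bound.
\end{proof}

\section{Heavier tails}\label{sec:heavy}

In this section we show that condition $(M_k)$ controls all points of type at most $k$.

\begin{thm}\label{thm:heavy}
Let $2\le k\le n$, and let $g$ be a function satisfying $(M_k)$. Then \eqref{eq:main} holds in each of the following cases:
\begin{itemize}
\item[(a)] $k<n$, $f\in\qc_n$, and $g$ satisfies $(G_{k+1})$.
\item[(b)] $k=n$, $f\in\qc_n\cup\cbv_n$, and either $h_g$ is finite or $g$ is radial.
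\end{itemize}
\end{thm}

As before we assume that $g$ is normalized and $S(f,g)<\infty$. We may replace $\Theta$ by its lower semi-continuous envelope. Since $h_g(\xi)\ge c|\xi|^q-1$, we have $K_g=\RR^n$. Therefore $\nu_f=0$, that is $f\in W^{1,1}(\RR^n)$, and $\int\Theta^q\dd\mu_f<\infty$.

In case (b) it follows that $f^{1/q}\in W^{1,q}(\RR^n)$ with $q>n$. So $f$ coincides almost everywhere with a bounded continuous function $\tilde f$ that is differentiable almost everywhere (see \cite[Sections 4.5 and 6.2]{EG}). If $f\in\qc_n$, then $f\ge\tilde f$ by semi-continuity, and $f\le\tilde f$ because the level sets below the maximum are convex bodies. Thus $f$ is continuous in case (b). In both cases $f$ is bounded and differentiable almost everywhere, and we scale it so that $\sup f=1$.

We start with a pointwise estimate.

\begin{lem}\label{lem:pointwise}
If $f(x)>0$ and $f$ is differentiable at $x$, then
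\[
\limsup_{t\to0^+}\frac{f_t(x)-f(x)}t\le h_g(\nabla\phi(x))f(x).
\]
\end{lem}

\begin{proof}
We must bound the upper limit of
\[
\frac1t\log\frac{f_t(x)}{f(x)}=\sup_y\Bigl(\frac{\phi(x)-\phi(x-ty)}t-\psi(y)\Bigr)
\]
by $h_g(\nabla\phi(x))$. This is immediate if $y$ can be restricted to a bounded set independent of $t$. Since $\phi\ge0$ is differentiable at $x$, we have $\phi(x)-\phi(x-v)\le C|v|$ for all $v$. If $h_g$ is finite then $\psi$ is superlinear, and we are done.

Otherwise $g$ is radial and $\psi(y)/\|y\|_L\to a<\infty$ at infinity. Then $h_g=\infty$ on $\{h_L>a\}$, so $h_L(\nabla\phi)\le a$ almost everywhere on $\{f>0\}$. It follows that $\phi$ is finite and $\phi(x')-\phi(x'-v)\le a\|v\|_L$ for all $x'$ and $v$. If $h_L(\nabla\phi(x))=a$, the supremum is at most $\sup_y(a\|y\|_L-\psi(y))=h_g(\nabla\phi(x))$. If $h_L(\nabla\phi(x))<a_1<a$, then $\phi(x)-\phi(x-v)\le a_1\|v\|_L$ on some set $\{\|v\|_L\le\epsilon\}$, and outside this set
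\[
\phi(x)-\phi(x-v)\le\min\{a\|v\|_L-(a-a_1)\epsilon,\ \phi(x)\}.
\]
Hence $\phi(x)-\phi(x-v)\le a_2\|v\|_L$ for some $a_2<a$ and all $v$, and again only bounded $y$ matter.
\end{proof}

Next we estimate the set where $f_t$ is much larger than $f$. Fix $t>0$, $\Psi\in\cA_t$ and $\lambda>0$ such that $\eta=\lambda t\le1$. We discretize $f$ by sets $Q_i$ and levels $s_i$, as follows.
\begin{itemize}
\item In case (a), choose $s_0\in(0,\eta)$, and let $s_i=s_0+i\eta$ and $Q_i=K_{s_i}$ for $i\ge0$.
\item In case (b), choose finitely many points $z_i\in\{f>0\}$, and let $s_i=\phi(z_i)+\eta/2$ and $Q_i=\{z_i\}$.
\end{itemize}
Put $U=\min_i(s_i+\beta_{Q_i})$. When $U(x)<\infty$, take the smallest minimizing index $i$, and define the decomposition $x=z+v$, the type of $x$ and the point $T_\tau x$ with respect to $Q_i$. Let $G$ be the set of points of type at most $k$ at which $\phi>U+\eta$. Finally fix $p\in(k,q)$.

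\begin{lem}\label{lem:weak}
There are constants $\lambda_0,c,C>0$, depending only on $g,\Theta,k,p,q$, such that for $\lambda\ge\lambda_0$
\[
\int_Ge^{-U}\dd x\le W(\lambda):=C\lambda^{-p/q}\int_{\{\Theta^q>c\lambda\}}\Theta^p\dd\mu_f .
\]
\end{lem}

\begin{proof}
We first show that $T_\tau$ is injective for $0<\tau\le1$, by the non-crossing argument familiar from optimal transport. Let $x=z+v$ and $x'=z'+v'$ have indices $i$ and $i'$, and suppose that $z+\tau v=z'+\tau v'$. Then $x-z'=v+\tau(v'-v)$ and $x'-z=v'+\tau(v-v')$, so by convexity
\[
\bigl(s_{i'}+\Psi(x-z')\bigr)+\bigl(s_i+\Psi(x'-z)\bigr)\le U(x)+U(x').
\]
The two brackets must equal $U(x)$ and $U(x')$ respectively. Minimality of the indices gives $i=i'$, and then the lexicographic rule gives $v\preceq v'\preceq v$. So $x=x'$. Together with Lemma \ref{lem:cells} this yields
\begin{equation}\label{eq:contraction}
\|\zeta\circ T_\tau\|_{L^p(G)}\le\tau^{-k/p}\|\zeta\|_{L^p(\RR^n)},\qquad0<\tau\le1,
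\end{equation}
for every Borel function $\zeta$.

Let $\chi$ be a smooth compactly supported probability density, supported in $K_{s_0}$ in case (a), and define the smooth function
\[
\bar f(x)=e^{-\bar\phi(x)}=\int f\bigl((1-\epsilon)x+\epsilon w\bigr)\chi(w)\dd w .
\]
For small $\epsilon>0$ we have $\bar\phi\le s_i$ on $Q_i$ for all $i$, by convexity in case (a) and by continuity in case (b). Let $\bar G=G\cap\{\bar\phi>U+\eta\}$.

For $x=z+v\in\bar G$, let $\tau_1\in(0,1)$ be the first time at which $\bar\phi(T_\tau x)$ reaches $U(x)+\eta$, and put $\xi=\int_0^{\tau_1}\nabla\bar\phi(T_\tau x)\dd\tau$. Then
\[
\langle\xi,v\rangle=U(x)+\eta-\bar\phi(z)\ge\Psi(v)+\eta\ge\psi_t(v)+\lambda t .
\]
Hence $h_g(\xi)\ge\lambda$, and by $(M_k)$ we have $\Theta(\xi)\ge2a$, where $a$ is a fixed multiple of $\lambda^{1/q}$. Choose $\lambda_0$ so that $a\ge\Theta(0)$. The vector $\xi$ is the mean over $[0,1]$ of a function that vanishes after time $\tau_1$, so Jensen's inequality gives
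\[
a\le\int_0^{\tau_1}\bigl(\Theta(\nabla\bar\phi(T_\tau x))-a\bigr)_+\dd\tau .
\]
Moreover $\bar f(T_\tau x)\ge e^{-U(x)-1}$ for $\tau\le\tau_1$. With $\zeta=\bar f^{1/p}(\Theta(\nabla\bar\phi)-a)_+$, taken to be $0$ where $\bar f=0$, we get
\[
ae^{-(U+1)/p}\le\int_0^1\zeta\circ T_\tau\dd\tau\quad\text{on }\bar G .
\]
Since $p>k$, Minkowski's integral inequality and \eqref{eq:contraction} imply that
\[
a^p\int_{\bar G}e^{-U}\dd x\le C\int(\Theta-a)_+^p\dd\mu_{\bar f}\le C(1-\epsilon)^{-n}\int(\Theta-a)_+^p\dd\mu_f .
\]
The last step is Jensen's inequality again: $\nabla\bar\phi(x)$ is $1-\epsilon$ times an average of $\nabla\phi$, with the weights that appear in the definition of $\bar f(x)$, and $(\Theta-a)_+^p$ is convex and vanishes at the origin. As $\epsilon\to0$ we have $\bar f\to f$ at every continuity point of $f$, so almost everywhere. Fatou's lemma finishes the proof.
\end{proof}

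\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Fix $M\ge\lambda_0$, $t<\frac1{2M}$ and $\Psi\in\cA_t$. Since $K_g=\RR^n$, in \eqref{eq:approx} it is enough to consider $\Psi$ whose domain has interior points. Write $F=e^{-\Phi}=f\star e^{-\Psi}$, and for $\lambda=M,2M,4M,\dots$ define the disjoint sets
\[
X_\lambda=\bigl\{F>0,\ \ 2\lambda t<\min(1,\phi-\Phi)\le4\lambda t\bigr\}.
\]
They are empty unless $\eta=\lambda t<\frac12$. On $X_\lambda$ we have $F-f\le4\lambda tF$, and outside all of these sets $F\le e^{2Mt}f$. Therefore
\begin{equation}\label{eq:split}
\int F-\int f\le\int\bigl(\min\{f_t,e^{2Mt}f\}-f\bigr)+4\sum_\lambda\lambda t\int_{X_\lambda}F .
\end{equation}

In case (a) we have $\Phi\le U\le\Phi+\eta$ for every choice of $s_0$. So on $X_\lambda$ we have $\phi>U+\eta$ and $F\le e\cdot e^{-U}$. A point of $X_\lambda$ with index $i$ lies either in $G$ or in $Y_{s_i}$, and Lemma \ref{lem:weak} gives
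\[
\int_{X_\lambda}F\le eW(\lambda)+e\sum_i\int_{X_\lambda\cap Y_{s_i}}e^{-u_{s_i}} .
\]
Integrate this over $s_0\in(0,\eta)$, and then sum over $\lambda$. As the $X_\lambda$ are disjoint, we obtain
\begin{equation}\label{eq:sum}
\sum_\lambda\lambda t\int_{X_\lambda}F\le et\sum_\lambda\lambda W(\lambda)+eR_k(\Psi).
\end{equation}

In case (b), let the finite sets $\{z_i\}$ increase to a dense subset of $\{f>0\}$. Then $U\to\Phi+\eta/2$ pointwise on $\{F>0\}$, so every point of $X_\lambda$ eventually lies in $G$. By Fatou's lemma $\int_{X_\lambda}F\le eW(\lambda)$, and \eqref{eq:sum} holds without its last term.

Since $p<q$, summing a geometric series gives $\sum_\lambda\lambda W(\lambda)\le C\int_{\{\Theta^q>cM\}}\Theta^q\dd\mu_f$. Now take the supremum over $\Psi$ in \eqref{eq:split}, divide by $t$ and let $t\to0^+$. The first integrand is then dominated by a multiple of $f$, so Lemma \ref{lem:pointwise} applies to it, and the remainder disappears by Proposition \ref{prop:remainder}. We conclude that
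\[
\limsup_{t\to0^+}\frac{\int f_t-\int f}t\le\int h_g\dd\mu_f+C\int_{\{\Theta^q>cM\}}\Theta^q\dd\mu_f .
\]
Letting $M\to\infty$ proves the upper bound, and Proposition \ref{prop:lower} supplies the lower one.
\end{proof}

This proves the sufficiency in Theorem \ref{thm:radial}. Part (2) is contained in case (b). For part (1), if $(G_2)$ holds we use Theorem \ref{thm:main}. Otherwise $(M_2)$ holds, and we let $k\le n$ be the largest integer for which $(M_k)$ holds. Then $k=n$ or $(G_{k+1})$ holds, and Theorem \ref{thm:heavy} applies.

\section{Counterexamples}\label{sec:counter}

Let $n\ge2$, and let $g=e^{-\psi_0(\|y\|_L)}$ be radial with $\psi_0(0)=0$. Then $h_g=H\circ h_L$, where
\[
H(p)=\sup_{r\ge0}\bigl(pr-\psi_0(r)\bigr),\qquad p\ge0 .
\]
The function $H$ is convex, non-decreasing and lower semi-continuous, and $H(0)=0$. Since $0<\int g<\infty$, we have $p\le C(1+H(p))$, and we can fix $a>0$ with $H(a)<\infty$.

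By a \emph{profile} we mean a non-increasing function $p:(0,1)\to[0,\infty)$ with finitely many values. We write
\[
\bar p=\int_0^1p(\rho)\dd\rho,\qquad E_k(p)=\int_0^1\bigl(1+H(p(\rho))\bigr)\rho^{k-1}\dd\rho .
\]
The next lemma shows that without $(M_k)$, Jensen's inequality for $H$ cannot tolerate the weight $\rho^{k-1}$.

\begin{lem}\label{lem:profiles}
Let $k\ge2$ and $M\ge1$. If $(M_k)$ fails, there is a profile with $H(\bar p)>ME_k(p)$. If $(G_k)$ fails as well, there is a profile with $H(\bar p)>M(E_k(p)+\bar p^k)$.
\end{lem}

\begin{proof}
Assume that $H(\bar p)\le M(E_k(p)+\kappa\bar p^k)$ for all profiles, where either $\kappa=0$, or $\kappa=1$ and $(G_k)$ fails. We will prove $(M_k)$.

For $i\ge0$ let $b_i=\max\{p:H(p)\le2^i\}>0$ and $d_i=b_{i+1}-b_i$. The function $\lambda\mapsto\max\{p:H(p)\le\lambda\}$ is concave and non-negative on $[0,\infty)$, so $b_{i+m}\le2^mb_i$ and $b_{i+m}-b_i\le2^md_i$. If some $d_i$ vanishes, then $H$ is bounded on $[0,b_i]$ and infinite elsewhere, and $(M_k)$ holds with a function $\Theta$ taking the values $1$ and $\infty$. So assume that all $d_i$ are positive, and put
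\[
k'=\frac k{k-1},\qquad e_j=(2^{-j/k}d_j)^{k'},\qquad\Sigma_i=\sum_{j\ge i}e_j .
\]

Fix $i$ and consider the profiles $p=b_i+\sum_{j\ge i}d_j\oo_{(0,\rho_j)}$, where only finitely many $\rho_j\ge0$ are non-zero and $\sum_j2^{j-i}\rho_j^k\le1$. They satisfy $1+H(p)\le2^{i+1}+\sum_j2^{j+1}\oo_{(0,\rho_j)}$, so $E_k(p)\le2^{i+1}$. By the duality of $\ell^k$ and $\ell^{k'}$, the mean $\bar p=b_i+\sum_jd_j\rho_j$ takes every value in $[b_i,b_i+2^{i/k}\Sigma_i^{1/k'})$.

Choose $m$ with $2^m\ge3M$, and suppose that
\begin{equation}\label{eq:smallindex}
\kappa\,(2^{m+1}b_i)^k\le2^i .
\end{equation}
Then $\bar p$ cannot lie in $(b_{i+m},2b_{i+m})$, as this would give $2^{i+m}<H(\bar p)\le3M2^i$. Therefore $2^{i/k}\Sigma_i^{1/k'}\le b_{i+m}-b_i\le2^md_i$, that is,
\begin{equation}\label{eq:tail}
\Sigma_i\le Ce_i .
\end{equation}
If $\kappa=0$ this holds for all $i$. If $\kappa=1$, then \eqref{eq:smallindex} holds for at least one $i$, since otherwise $b_i\ge c2^{i/k}$ for all $i$, which implies $(G_k)$. For this $i$ we get $\Sigma_i<\infty$. Hence $d_j=o(2^{j/k})$, so $b_j=o(2^{j/k})$ and \eqref{eq:smallindex} holds for all large $i$. After increasing $C$ we again have \eqref{eq:tail} for all $i$.

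From \eqref{eq:tail} we get $\Sigma_{i+1}\le(1-1/C)\Sigma_i$, and so $e_j\le C(1-1/C)^{j-i}e_i$ for $j\ge i$. Thus $d_j\le C'2^{(j-i)/q}d_i$ for some $q>k$ and all $j\ge i$. Consider the convex non-decreasing function
\[
\Theta_0(p)=\max\Bigl\{1,\ \sup_{i\ge0}2^{i/q}\,\frac{p-b_i}{d_i}\Bigr\}.
\]
If $H(p)\le2^j$, then $p\le b_j$ and $\Theta_0(p)\le C''2^{j/q}$. If $H(p)>2^{j+1}$, then $p>b_{j+1}$ and $\Theta_0(p)\ge2^{j/q}$. So $(M_k)$ holds with $\Theta=\Theta_0\circ h_L$.
\end{proof}

A profile $p$ with $1\le H(\bar p)<\infty$ and a length $\ell>0$ determine a concave function
\[
\omega_{p,\ell}(r)=\int_0^{\min(r,\ell)}p(\rho/\ell)\dd\rho ,
\]
which increases from $0$ to $\ell\bar p$. Choose $y>0$ with $\bar py-\psi_0(y)\ge H(\bar p)/2$, and set $t=\ell/y$. Note that $t\le2\ell\bar p$. The function $\omega_{p,\ell}(r)-t\psi_0(r/t)$ is concave, vanishes at $r=0$, and is at least $tH(\bar p)/2$ at $r=\ell$. Hence
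\begin{equation}\label{eq:spike}
\omega_{p,\ell}(r)-t\psi_0(r/t)\ge\tfrac14tH(\bar p)\qquad\text{for }\ell/2\le r\le\ell .
\end{equation}
In both constructions below we write $\omega_i=\omega_{p_i,\ell_i}$ and let $t_i$ be the corresponding time. We will have $\ell_i\bar p_i\le2^{-i}$, so that $t_i\to0$.

\begin{proof}[Proof of the necessity in Theorem \ref{thm:radial}]
(1) Suppose that $(G_k)$ and $(M_k)$ both fail for some $2\le k\le n$. For $i\ge1$ choose a profile $p_i$ with $H(\bar p_i)>4^{ik}(E_k(p_i)+\bar p_i^k)$, and let $\ell_i=2^{-i}(E_k(p_i)+\bar p_i^k)^{-1/k}$. Then $\ell_i\to0$ and
\[
\ell_i\bar p_i\le2^{-i},\qquad\ell_i^kE_k(p_i)\le2^{-ik},\qquad\ell_i^kH(\bar p_i)\ge2^{ik}.
\]
The function $\omega(r)=\int_0^r\sup_i\omega_i'$ satisfies $\omega_i\le\omega\le1$ and
\begin{equation}\label{eq:energy}
\int_0^\infty H(\omega'(r))r^{k-1}\dd r\le\sum_i\ell_i^kE_k(p_i)<\infty .
\end{equation}
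Let $\pi$ be the orthogonal projection onto $\RR^k$, and let $N(x)=\|\pi x\|_{\pi L}=\min\{\|v\|_L:\pi v=\pi x\}$. Note that $h_L(\nabla N)=1$ almost everywhere. Define
\[
\phi(x)=\max\bigl\{\omega(N(x)),\ a(\|x\|_L-1)\bigr\}.
\]
Then $f=e^{-\phi}$ is continuous and belongs to $\qc_n$. It is locally Lipschitz outside a subspace of codimension $k\ge2$, so $D^sf=0$, and \eqref{eq:energy} gives $S(f,g)<\infty$.

For large $i$, the set of $x\in\frac12L$ with $\ell_i/2\le N(x)\le\ell_i$ has volume at least $c\ell_i^k$. For such $x$ choose $v$ with $\pi v=\pi x$ and $\|v\|_L=N(x)$. Then $\phi(x-v)=0$ and $f(x)\ge1/e$, and \eqref{eq:spike} gives $f_{t_i}(x)\ge f(x)\exp(t_iH(\bar p_i)/4)$. Since $f_{t_i}\ge f$ everywhere,
\[
\frac{\int f_{t_i}-\int f}{t_i}\ge c'\ell_i^kH(\bar p_i)\to\infty,
\]
and \eqref{eq:main} fails.

(2) Suppose that $(M_n)$ fails. Choose profiles with $H(\bar p_i)>n4^iE_n(p_i)$, and put $V_i=2^{-i}/E_n(p_i)\le n2^{-i}$. Take $\ell_i\le2^{-i}/\bar p_i$ sufficiently small. We can then find finite sets $Z_i$ such that the bodies $z+\ell_iL$, for $i\ge1$ and $z\in Z_i$, are pairwise disjoint and lie in a fixed dilate $RL$, and such that $V_i\le\#Z_i\cdot|\ell_iL|\le2V_i$. Define
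\[
\phi(x)=a(\|x\|_L-R)_++\sum_i\sum_{z\in Z_i}\bigl(\omega_i(\|x-z\|_L)-\ell_i\bar p_i\bigr).
\]
Each summand is Lipschitz, is supported in $z+\ell_iL$, and is at most $2^{-i}$ in absolute value, so $\phi$ is continuous. The integral of $1+h_g(\nabla\phi)$ over the bodies of generation $i$ is at most $2nV_iE_n(p_i)=2n2^{-i}$. Hence the series converges in $W^{1,1}$, and $f=e^{-\phi}$ belongs to $\cbv_n$ and satisfies $S(f,g)<\infty$. On the other hand, applying \eqref{eq:spike} with $v=x-z$ in every body of generation $i$ gives
\[
\frac{\int f_{t_i}-\int f}{t_i}\ge cV_iH(\bar p_i)\ge c2^i\to\infty. \qedhere
\]
\end{proof}

We can now justify the two claims of sharpness that were made after Theorem \ref{thm:main}.

\begin{cor}\label{cor:gauss}
Let $n\ge2$, and let $w:[0,\infty)\to[0,\infty)$ be convex and non-decreasing. Formula \eqref{eq:main} holds for all $f\in\qc_n$ and all $g\le e^{-w(|y|)}$ if and only if $\liminf_{r\to\infty}w(r)/r^2>0$.
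\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:main}. If the lower limit is $0$, take $g=e^{-\psi_0(|y|)}$ with
\[
\psi_0(r)=w(r)+\int_0^r\frac{\rho\dd\rho}{\log(e+\rho)} .
\]
This $g$ is radial and does not satisfy $(G_2)$. It does not satisfy $(M_2)$ either, since that would imply $\psi_0(r)=O(r^{q/(q-1)})$ for some $q>2$. Now apply Theorem \ref{thm:radial}.
\end{proof}

Recall that for $\alpha<0$ a function $f$ is $\alpha$-concave if $f^\alpha$ is convex. These classes lie between the quasi-concave and the log-concave functions, and they shrink to the latter as $\alpha\to0^-$.

\begin{prop}\label{prop:alpha}
For every $n\ge2$ and $\alpha<0$ there are an $\alpha$-concave $f\in\qc_n$ and a radial $g$ for which \eqref{eq:main} fails.
\end{prop}

\begin{proof}
Put $\epsilon=\min(|\alpha|,1)$, $r_i=4^{-i^2}$, $a_i=2-\epsilon r_i$ and $y_i=2^{-i}r_i^{-n-1}$. Define $\omega$ by requiring that $\omega(0)=0$ and that $\omega'$ be continuous, equal to $a_1$ on $[1,\infty)$, equal to $a_i$ on $[2r_i,r_{i-1}]$ and affine on $[r_i,2r_i]$, for all $i\ge1$. Then $1\le\omega'\le2$ and $\omega''\ge-|\alpha|$, so $e^{|\alpha|\omega}$ is convex and $f=e^{-\omega(|x|)}$ is $\alpha$-concave.

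Let $g$ be the radial function with $L=B$ and $H(p)=\sum_{i\ge1}y_i(p-a_i)_+$. Then
\[
S(f,g)\le\sum_iy_i\,\epsilon r_i\,|2r_iB|<\infty .
\]
Since $H(p)\ge y_i(p-a_i)_+$, we have $\psi_0(r)\le a_ir$ for $r\le y_i$. Let $t_i=r_{i-1}/y_i$, which tends to $0$. For $r_i\le|x|\le r_{i-1}$, the choice $v=x$ gives
\[
\log\frac{f_{t_i}(x)}{f(x)}\ge\omega(|x|)-a_i|x|\ge r_i(a_{i+1}-a_i)\ge\frac{\epsilon r_i^2}2 .
\]
So $(\int f_{t_i}-\int f)/t_i\ge cr_i^2r_{i-1}^{n-1}y_i=c2^{-i}(r_{i-1}/r_i)^{n-1}\to\infty$.
\end{proof}

For non-radial $g$ with heavier than Gaussian tails, Theorem \ref{thm:heavy} gives sufficient conditions, which we do not claim to be necessary. We do not know a characterization in this generality. It would presumably have to allow $h_g$ to grow at different rates in different directions, as it does for $g(y)=\exp(-\sum_i|y_i|^{p_i})$.

\end{document}
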